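# Two-dimensional semiclassical static black holes: Convergence of the finite-mass expansion and a near-critical temperature spiral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backreaction makes the Hawking temperature of a static CGHS black hole depend on the ratio $K/m$, where $12K$ is the number of scalar fields and $m>K$ is the horizon value of $e^{-2\phi}$. Levi and Ori derived the first-order term of this dependence and found the second-order term numerically. Here we determine the temperature throughout the range $m>K$. We prove that the expansion in $K/m$ converges to the exact temperature for every such black hole, with radius of convergence exactly one. We give an explicit truncation error and calculate the series through fourth order. We then show that the temperature is not monotonic in $m$. As $m\to K$, temperature and mass spiral into a limit point with complex exponents $3/2\pm i\sqrt3/2$, so infinitely many static black holes share the same temperature.

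## I. Introduction

A black hole (BH) of surface gravity $\kappa$ radiates at the temperature $T_H=\kappa/2\pi$ [1]. The stress-energy of this radiation acts back on the metric, and thereby changes $\kappa$ itself. In the two-dimensional model of Callan, Giddings, Harvey and Strominger (CGHS) [2], with $N$ massless scalar fields, this feedback is described by a closed set of differential equations. Its strength is set by $K\equiv N/12$. All classical CGHS black holes have $\kappa=1$ (in units where the model's constant $\lambda$ is one), so any dependence of $T_H$ on the mass is a backreaction effect.

Static semiclassical BHs, in equilibrium with their radiation, were first studied by Birnir, Giddings, Harvey and Strominger [3] and by Hawking [4]. They are labeled by the horizon value $m$ of $e^{-2\phi}$, which must exceed the critical value $K$. Using a power-series solution and numerical integration, Hawking argued that the temperature has a finite limit as $m\to K$. At the opposite end, $m\gg K$, Levi and Ori [5] obtained $\kappa\cong1+K/(4m)$ by linear perturbation theory. Their numerical data also indicated a second-order term $(3/32)(K/m)^2$. More recently Alexandre *et al.* [6] constructed these BHs numerically, together with an approximate expansion in $K/m$ which captures the leading corrections. To our knowledge it has not been established whether this expansion converges, or how the temperature approaches its critical value.

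The purpose of this paper is to answer both questions. Our first result is that for each $m>K$ there is exactly one static BH, and that its surface gravity is the sum of a convergent series in $\epsilon\equiv K/m$:

$$
\kappa=\sum_{n\ge0}\kappa_n\epsilon^n=1+\frac{\epsilon}{4}+\frac{3\epsilon^2}{32}+\frac{11\epsilon^3}{384}+\frac{89-8\pi^2}{6144}\,\epsilon^4+\dots\qquad(0<\epsilon<1).\tag{1.1}
$$

All the coefficients follow from an explicit recursion, and $|\kappa_n|<1$ for $n\geq1$. Moreover $1<\kappa<3/2$ for every $m>K$.

The terms displayed in Eq. (1.1) are all positive, which suggests that the temperature rises steadily as $m$ decreases. Our second result is that it does not. Setting $\delta_0\equiv m/K-1$, we find as $\delta_0\to0$

$$
\kappa=\kappa_*+\delta_0^{3/2}\left[C\cos\Big(\tfrac{\sqrt3}{2}\ln\delta_0+\varphi\Big)+o(1)\right],\qquad C\ne0 .\tag{1.2}
$$

The asymptotic mass parameter oscillates as well, and the two quantities trace a spiral. It follows that the radius of convergence of the series (1.1) is exactly one.

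In the next section we recall the field equations and boundary conditions. In Sec. III we reduce the calculation of $\kappa$ to an initial-value problem. Section IV establishes Eq. (1.1), Sec. V establishes Eq. (1.2), and Sec. VI discusses the results. No step relies on numerical integration.

## II. The CGHS model

### A. Semiclassical equations

We follow the conventions of Ref. [5]. The metric is $ds^2=-e^{2\rho}du\,dv$, and we use the variables $R\equiv e^{-2\phi}$ and $S\equiv2\rho+\ln R$. A static solution depends only on $x=v-u$, and a prime denotes $d/dx$. The evolution equations are

$$
R''=e^S-K\rho'',\qquad S''=K\rho''/R,\tag{2.1}
$$

and the constraint is

$$
R'S'-R''=K\left(\rho''-\rho'^2+t_0\right)\equiv\hat T .\tag{2.2}
$$

Here $\hat T$ is the semiclassical flux, and the constant $t_0$ specifies the quantum state. Solving Eqs. (2.1) for the second derivatives gives

$$
2(R-K)\rho''=\frac{R'^2}{R}-e^S,\qquad \Big(R'\sqrt{1-K/R}\Big)'=\frac{(2R-K)\,e^S}{2\sqrt{R(R-K)}} .\tag{2.3}
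$$

The equations are thus singular at $R=K$ [7].

### B. Near-horizon and far-field asymptotic behavior

By a *static BH* we mean a solution on the whole $x$ axis, with $R>K$, which has a regular horizon,

$$
R\to m>K,\qquad R'\to0,\qquad S'\to\kappa>0\qquad(x\to-\infty),\tag{2.4}
$$

and is asymptotically flat in the canonical gauge,

$$
\rho,\rho',\rho''\to0,\qquad S-x\to0,\qquad S'\to1\qquad(x\to+\infty).\tag{2.5}
$$

In this gauge the constant $\kappa$ in Eq. (2.4) is the surface gravity [5]. Far from the BH,

$$
R=e^x+\hat T_\infty\,x+M+o(1),\tag{2.6}
$$

as we shall verify in Sec. V C. The linear term is due to the thermal bath. We call $M$ the *asymptotic mass parameter* (it is denoted $\hat m$ in Ref. [5]).

The second of Eqs. (2.3) shows that $R'>0$ everywhere, and that $R'=O(e^S)$ near the horizon. The first then shows that $\rho''<0$ near the horizon.

## III. Hawking temperature and the semiclassical fluxes

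### A. Temperature and outflux

Eliminating $R''+K\rho''$ between Eqs. (2.1) and (2.2) gives $R'S'+K\rho'^2-e^S=Kt_0$. At the horizon this yields $t_0=\kappa^2/4$. The temperature and the outflux at infinity are therefore [5]

$$
T_H=\kappa/2\pi,\qquad \hat T_\infty=K\kappa^2/4,\tag{3.1}
$$

and the constraint becomes

$$
R''+K\rho''=R'S'+K\rho'^2-K\kappa^2/4 .\tag{3.2}
$$

### B. Reduction to an initial-value problem

We define

$$
q\equiv\frac{2\rho'}{\kappa},\quad p\equiv1-q,\quad Y\equiv\frac{R'}{\kappa R},\quad z\equiv\frac KR,\quad \delta\equiv\frac RK-1,\quad \ell\equiv\ln\delta .
$$

Note that $1-z=z\delta$ and $S'=\kappa(q+Y)$. The equation for $S''$ gives $dY=-(1-z/2)\,dq$. With this, Eq. (3.2) becomes $(R-K)q'=\kappa[K(1-q^2)/4-RYq]$. Hence

$$
dY=\Big(1-\frac z2\Big)dp,\qquad \frac{dq}{d\ell}=zA-q,\qquad A\equiv\frac{1-q^2}{4Y}.\tag{3.3}
$$

The unknown constant $\kappa$ has dropped out. The horizon data are $p=Y=0$ and $z=\epsilon$. Integrating the first equation, we obtain

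$$
Y=p-\frac I2,\qquad I\equiv\int_0^p z\,d\tilde p\equiv p\,\zeta,\qquad A=\frac{1+q}{2(2-\zeta)} .\tag{3.4}
$$

Thus $\zeta$ is the average of $z$ with respect to $p$, taken from the horizon. At infinity $q\to0$ and $\kappa Y\to1$, so that

$$
\frac1\kappa=1-\frac{I_\infty}{2}.\tag{3.5}
$$

Since $\rho''<0$ near the horizon, we may use $p$ there as the independent variable:

$$
\frac{d\ell}{dp}=\frac1{q-zA},\qquad \frac{dz}{dp}=-\frac{z(1-z)}{q-zA},\qquad z(0)=\epsilon .\tag{3.6}
$$

At $p=0$ the denominator equals $2(1-\epsilon)/(2-\epsilon)$, which is nonzero for all complex $|\epsilon|<1$. Averaging does not increase the supremum norm. The integrated form of the equation for $z$ is therefore a contraction on a short interval of $p$, and it has a unique solution, analytic in $\epsilon$. Away from $p=0$ we have a regular system of ordinary differential equations. In particular, there is at most one static BH for each $m$.

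Conversely, suppose that for real $\epsilon$ the solution extends to all $R>m$, with $Y>0$, $q=O(\ell e^{-\ell})$ and $I_\infty<2$. Define $\kappa$ by Eq. (3.5), $x$ by $R'=\kappa RY$, and $\rho$ by $\rho'=\kappa q/2$ with $\rho(\infty)=0$. Then Eq. (3.2) and the equation for $S''$ hold.

Let $G$ denote the common value of the two sides of Eq. (3.2). Differentiating the right-hand side gives $G'=S'G$. Since $Ge^{-S}\to1$ at infinity, $G=e^S$, which is the remaining field equation. Near the horizon $Y$ and $R-m$ both vanish linearly in $p$, so $x\to-\infty$ and Eq. (2.4) holds. Equation (2.5) holds after a shift of $x$. The solution is thus a static BH.

## IV. Finite-mass semiclassical corrections

To prove convergence we shall show that the right-hand side of Eq. (3.5) is analytic and nonzero throughout the complex disk $|\epsilon|<1$. We integrate from the horizon to infinity along a path with two parts. On the first part $q$ is real and decreases from $1$ to $1/3$. On the second part $\delta$ runs to infinity along a ray. For $\epsilon=0$ we have $z\equiv0$, so in the estimates we take $\epsilon\neq0$.

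### A. The inner region

Let $\sigma\equiv\sqrt q$. We claim that

$$
|z|<\sigma\qquad(1/3\le q\le1).\tag{4.1}
$$

This holds at $p=0$. Denote the averages of $q$ and $\sigma$ over $[0,p]$ by

$$
h=\frac{1+q}2,\qquad Z=\frac{2(1+\sigma+\sigma^2)}{3(1+\sigma)}\ \ge h .
$$

As long as $|z|\le\sigma$ we have $|\zeta|\le Z$, and hence $|zA|\le\sigma h/(2-Z)$. For $1/3\le\sigma^2<1$,

$$
\sigma(2-Z)-h=\frac{(1-\sigma)(7\sigma^2+2\sigma-3)}{6(1+\sigma)}>0 ,
$$

so $|zA|<q$. This has two consequences. First, Eq. (3.6) remains regular. Second, $\mathrm{Re}\,[1/(q-zA)]>1/(2q)$, which means that

$$
\sigma|\delta|\ \text{ increases with }p .\tag{4.2}
$$

Suppose now that $|z|=\sigma$ for the first time at some $0<p\le2/3$, and mark earlier points by a tilde. We use the identity

$$
\sigma^2|1-z|^2-|z-\sigma^2|^2=(1-\sigma^2)(\sigma^2-|z|^2).
$$

Together with Eq. (4.2), it gives

$$
|\tilde z-\tilde q|\le\tilde\sigma|1-\tilde z|\le\tilde\sigma^2|\tilde\delta|\le\tilde\sigma\,\sigma|\delta|=\tilde\sigma\,|1-z| .
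$$

Averaging over the earlier points, we obtain

$$
|\zeta-h|\le Z\,|1-z| .\tag{4.3}
$$

Next, by Eq. (3.6),

$$
\frac{d}{dp}\ln\frac{|z|}{\sigma}=\frac1{2q}-\mathrm{Re}\,\frac{1-z}{q-zA}.
$$

Recall that $\mathrm{Re}(\alpha/\beta)>1/2$ if and only if $|\beta-\alpha|<|\alpha|$. Taking $\alpha=q(1-z)$ and $\beta=q-zA$, and using $|z|=\sigma$, we see that this derivative is negative provided that

$$
|q-A|<\sigma|1-z| .\tag{4.4}
$$

To verify this inequality, write $(2-\zeta)(q-A)=q(h-\zeta)-p^2/2$. We take the squared modulus, and use Eq. (4.3), $\mathrm{Re}\,\zeta\le Z$, and $p\le(1+\sigma)|1-z|$:

$$
|2-\zeta|^2|q-A|^2\le\Big\{q^2Z^2+(1+\sigma)^2\big[q(Z-h)+p^2/4\big]\Big\}|1-z|^2 .
$$

Since $|2-\zeta|\ge2-Z$, it suffices to show that the expression in braces is less than $q(2-Z)^2$. Direct substitution gives

$$
q(2-Z)^2-\{\cdots\}=\frac{1-\sigma}{36(1+\sigma)}\Big[(7\sigma^6+45\sigma^4+13\sigma^2-9)+\sigma(20\sigma^4+104\sigma^2-36)\Big].
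$$

Both polynomials in round brackets increase with $\sigma$, and both are positive at $\sigma^2=1/3$. Thus Eq. (4.4) holds, and $|z|/\sigma$ is strictly decreasing at the point where it first reaches one. This is impossible, and Eq. (4.1) follows.

### B. The outer region

Let $\delta_a$ be the value of $\delta$ at $q=1/3$. There $|1+\delta_a|>\sqrt3$, $|zA|<1/3$, and $|I|\le pZ=\frac23(1-3^{-3/2})$. We continue along the ray $\delta=\delta_ae^\tau$, $\tau\ge0$. Writing $1+\delta=(1+\delta_a)e^\tau-(e^\tau-1)$, we find

$$
|z|\le\hat z\equiv\frac1{1+(\sqrt3-1)e^\tau},\qquad \int_0^\tau\hat z\,d\tilde\tau=\ln\frac{1-\hat z}{1-3^{-1/2}} .
$$

The equations are now

$$
\frac{dq}{d\tau}=zA-q,\qquad\frac{dI}{d\tau}=z(q-zA),\qquad A=\frac{1+q}{4\,[1-I/(2p)]}.\tag{4.5}
$$

As long as $|zA|\le1/3$, the first equation gives $|q|\le1/3$. The second then gives

$$
|I|\le\frac23\Big[1-3^{-3/2}+\ln\frac{1-\hat z}{1-3^{-1/2}}\Big]<\frac65 .\tag{4.6}
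$$

The function $\hat z+\frac12\ln(1-\hat z)$ is largest at $\hat z=1/2$. Therefore

$$
\hat z+\tfrac34|I|\le\tfrac12+\tfrac12\big(1-3^{-3/2}\big)+\tfrac12\ln\frac{1/2}{1-3^{-1/2}}<0.5+0.404+0.085<0.99 .
$$

Since $|p|\ge2/3$, it follows that

$$
\Big|1-\frac I{2p}\Big|\ge\hat z+0.01,\qquad |A|\le\frac1{3(\hat z+0.01)} .\tag{4.7}
$$

In particular $|zA|$ can never reach $1/3$. The solution thus exists for all $\tau$, with $A$ bounded. Equation (4.5) then shows that $q=O(\tau e^{-\tau})$ and that $I$ converges, both uniformly in $\epsilon$.

### C. Convergence and bounds

At each finite point of the path, $I$ is analytic in $\epsilon$. By uniform convergence so is $I_\infty$, and Eq. (4.6) gives $|1/\kappa-1|\le3/5$. Hence $\kappa(\epsilon)$ is analytic in the unit disk, with values in the disk $|\kappa-25/16|\le15/16$. Its Taylor series therefore converges for $|\epsilon|<1$, and Cauchy's inequality gives $|\kappa_n|\le15/16$ for $n\ge1$.

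For real $0<\epsilon<1$ the whole path is real, $R$ increases along it from $m$ to infinity, and $Y>0$. By Sec. III B we obtain a static BH. Thus *for every $m>K$ a unique static BH exists, and its surface gravity is the sum of the series*, with the truncation error

$$
\Big|\kappa-\sum_{n=0}^{j}\kappa_n\epsilon^n\Big|<\frac{\epsilon^{\,j+1}}{1-\epsilon}.\tag{4.8}
$$

For real $\epsilon$ we can also sharpen the bound on $\kappa$. Integration by parts gives

$$
I=zp+\int_z^\epsilon p\,d\tilde z>0,\tag{4.9}
$$

so in the outer region $A\geq(1+q)/4$. The inequality $q>z^2$, which holds in the inner region, then persists in the outer one. Indeed, at a first point with $q=z^2$ and $z<3^{-1/2}$ we would have

$$
\frac{d}{d\ell}\ln\frac q{z^2}\ge\frac1{4z}+1-2z>0 ,
$$

which is impossible. Hence $0<I_\infty<\epsilon-\epsilon^3/3<2/3$, and

$$
1<\kappa<3/2 .\tag{4.10}
$$

### D. The coefficients

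Let $s\equiv m/R=z/\epsilon$. The second of Eqs. (3.3) may be written as $d(q\delta)/d\delta=zA$. Integrating it from the horizon, and using Eqs. (3.5) and (4.9), we obtain the closed system

$$
q=\frac{s}{1-\epsilon s}\Big[1-\epsilon+\epsilon\int_s^1A\,\frac{d\tilde s}{\tilde s}\Big],\qquad
\zeta=\epsilon\Big[s+\frac1p\int_s^1p\,d\tilde s\Big],\qquad
A=\frac{1+q}{2(2-\zeta)},\tag{4.11}
$$

together with

$$
\frac1\kappa=1-\frac\epsilon2\int_0^1p\,ds .\tag{4.12}
$$

Because $s\ln(1/s)\le1-s$, a bounded $A$ gives $p=(1-s)[1+O(\epsilon)]$ uniformly in $s$. For small $|\epsilon|$, Eqs. (4.11) therefore define an analytic contraction on a ball of bounded continuous functions $A(s)$. Its fixed point is analytic in $\epsilon$, which justifies expanding term by term. Each iteration supplies one more order by quadratures. The first orders are given in the Appendix, and they yield

$$
\frac1\kappa=1-\frac\epsilon4-\frac{\epsilon^2}{32}+\frac{\epsilon^3}{384}+\Big(\frac{\pi^2}{768}-\frac{31}{6144}\Big)\epsilon^4+\dots\tag{4.13}
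$$

Inverting this series gives Eq. (1.1), and hence $T_H=\kappa/2\pi$. For the outflux we obtain

$$
\hat T_\infty=\frac K4\Big[1+\frac{K}{2m}+\frac14\Big(\frac Km\Big)^2+\frac5{48}\Big(\frac Km\Big)^3+\frac{20-\pi^2}{384}\Big(\frac Km\Big)^4+\dots\Big],\tag{4.14}
$$

which also converges for all $m>K$. The first-order terms agree with the analytical result of Ref. [5], and $\kappa_2=3/32$ agrees with the value found there numerically.

## V. Near-critical black holes

We turn now to the limit $\delta_0=m/K-1\to0^+$, in which all quantities are real. It is convenient to use the variables

$$
y\equiv1-z=\frac{\delta}{1+\delta},\qquad P\equiv\frac py,\qquad E\equiv\frac{1-\zeta}{y}.
$$

Equations (3.3) and (3.4) give $dp/d\ell=yV$, where

$$
V\equiv\frac{qE+h-P/2}{1+yE},\qquad q=1-yP,\qquad h=1-\frac{yP}2 .
$$

Using $dy/d\ell=yz$ and $y^2PE=\int_0^p y\,d\tilde p$, we find

$$
\frac{dP}{d\ell}=V-zP,\qquad\frac{dE}{d\ell}=\frac{(1-E)V}{P}-zE .\tag{5.1}
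$$

These equations are analytic at $\delta=0$. The horizon lies at $\delta=\delta_0$, with $(P,E)=(0,1)$. In this section we set $\tau\equiv\ln(\delta/\delta_0)$.

### A. The near-horizon layer

In terms of $\bar\delta=\delta/\delta_0$ and $\bar p=p/\delta_0$, the horizon problem (3.6) reads

$$
\frac{d\bar\delta}{d\bar p}=\frac{1+\delta}{V},\qquad P=\frac{(1+\delta)\,\bar p}{\bar\delta},\qquad E=\frac{1+\delta}{\bar\delta}\Big\langle\frac{\bar\delta}{1+\delta}\Big\rangle ,
$$

where the angle brackets denote the average over $[0,\bar p]$. Initially $\bar\delta=1$ and $V=2/(1+y)$. The contraction argument of Sec. III B now applies uniformly down to $\delta_0=0$. At each fixed $\tau>0$, therefore, $(P,E)$ converges as $\delta_0\to0$ to an orbit of the planar system

$$
\frac{dP}{d\tau}=1+E-\frac32P,\qquad\frac{dE}{d\tau}=(1-E)\Big(\frac{1+E}P-\frac12\Big)-E .\tag{5.2}
$$

For small $\tau>0$ this orbit has $0<P<2/3$ and $0<E<1$. It thus enters a rectangle $[P_0,4/3]\times[0,1]$ with $0<P_0<2/3$. The flow does not point outward on any side of this rectangle, so the orbit remains inside.

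The divergence of the flow is $-2-2E/P<0$, so the rectangle contains no periodic orbit. Its only fixed point is $(P,E)=(1,\frac12)$, where the linearized flow has the matrix

$$
\Lambda=\begin{pmatrix}-3/2&1\\-3/4&-3/2\end{pmatrix},\qquad\text{with eigenvalues }\ -\frac32\pm i\frac{\sqrt3}2 .\tag{5.3}
$$

By the Poincaré–Bendixson theorem, the orbit converges to this stable focus.

### B. The intermediate region

Set $X\equiv(P-1,E-\frac12)$, and write Eq. (5.1) as $\delta\,dX/d\delta=F(X,\delta)$. We use two standard facts about such equations (see, e.g., Ref. [8]).

First, the fixed point $X=0$, $\delta=0$ has a one-dimensional analytic unstable manifold, $X=X_*(\delta)$. We call it the *critical solution*. Second, the equation linearized about $X_*$ has a regular singular point at $\delta=0$, whose exponents do not differ by an integer. It therefore has a fundamental matrix $\Phi(\delta)\,\delta^{\Lambda}$, with $\Phi$ analytic and $\Phi(0)$ equal to the identity.

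We choose a norm in which $e^{\Lambda\tau}$ is $e^{-3\tau/2}$ times a rotation, and define $c(\tau)$ by

$$
X=X_*(\delta)+\Phi(\delta)\,e^{\Lambda\tau}c(\tau).
$$

This includes the case $\delta_0=0$, for which $\delta\equiv0$. Only the terms of $F$ that are nonlinear in $X-X_*$ contribute to $dc/d\tau$. Hence there are positive constants $\delta_1$, $\eta$ and $B$, independent of $\delta_0$, such that

$$
\Big|\frac{dc}{d\tau}\Big|\le Be^{-3\tau/2}|c|^2\qquad\text{whenever }\ \delta\le\delta_1,\ \ |X-X_*|\le\eta .\tag{5.4}
$$

We take $\delta_1$ small enough that $P>0$ on the critical solution for $\delta\le\delta_1$.

Now choose $\tau_0$ so large that, on the $\delta_0=0$ orbit, $e^{-3\tau_0/2}|c(\tau_0)|$ is much smaller than both $\eta$ and $1/B$. By Sec. V A, the same then holds for all small $\delta_0$. Note that $c(\tau_0)\ne0$, because the orbit is not the fixed point itself. Equation (5.4) gives

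$$
\Big|\frac1{|c(\tau)|}-\frac1{|c(\tau_0)|}\Big|\le\frac{2B}3e^{-3\tau_0/2}\le\frac1{2|c(\tau_0)|}.
$$

Thus $|c|$ stays within a factor of two of $|c(\tau_0)|$. This keeps $|X-X_*|$ below $\eta$ all the way to $\delta=\delta_1$.

It follows from Eq. (5.4) that the total change in $c$ between any $\tau\ge\tau_0$ and $\delta=\delta_1$ is $O(e^{-3\tau/2})$, uniformly in $\delta_0$. For $\delta_0=0$, in particular, $c$ tends to a limit $c_\infty\ne0$. Since $c$ is continuous in $\delta_0$ at each fixed $\tau$, we conclude that as $\delta_0\to0$,

$$
X(\delta_1)=X_*(\delta_1)+\Phi(\delta_1)\,\delta_1^{\Lambda}\,\delta_0^{-\Lambda}\,[c_\infty+o(1)].\tag{5.5}
$$

Here $\delta_0^{-\Lambda}$ is $\delta_0^{3/2}$ times a rotation through the angle $\frac{\sqrt3}2\ln\delta_0$.

### C. The far-field region

It remains to show that this rotation survives at infinity. The estimates of Sec. IV show that for $\delta\ge\delta_1$ our BHs satisfy $0<q<1$, $I<6/5$, and $Y\ge\min\{p(\delta_1)/2,\,1/150\}$. These bounds are uniform for small $\delta_0$. By continuous dependence on initial data, the critical solution extends to all $\delta\ge\delta_1$ and obeys them too. In particular $A$ is bounded on it, and $q=O(\ell e^{-\ell})$.

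Define $W\equiv q\delta-\ell/(4-2I)$. Then

$$
\frac{dI}{d\ell}=z(q-zA),\qquad
\frac{dW}{d\ell}=(1-z)A-\frac1{4-2I}-\frac{2\ell}{(4-2I)^2}\frac{dI}{d\ell},\tag{5.6}
$$

where

$$
q=e^{-\ell}\Big[W+\frac{\ell}{4-2I}\Big],\qquad A=\frac{1-q^2}{4-2I-4q}.
$$

Along the critical solution both right-hand sides of Eq. (5.6) are $O(\ell e^{-\ell})$, so $(W,I)$ converges. The same estimate holds for the right-hand sides and their gradients with respect to $(W,I)$, uniformly on compact subsets of $I<2$. By Grönwall's inequality, the map from $(W,I)$ at a large value of $\ell$ to $(W_\infty,I_\infty)$ is then $C^1$-close to the identity.

The change of variables from $(P,E)$ to $(W,I)$ is invertible for $P>0$, and so is the flow over a finite interval of $\ell$. Hence $X(\delta_1)\mapsto(W_\infty,I_\infty)$ is a $C^1$ diffeomorphism near $X_*(\delta_1)$.

Finally we relate $W_\infty$ to $M$. We have $S'=\kappa(1-I/2)=1+O(\ell e^{-2\ell})$ and $R'=R(S'-\kappa q)$. Therefore, up to exponentially small terms,

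$$
R'-R=-K\kappa W_\infty-\hat T_\infty(x-\ln K).
$$

Integration yields Eq. (2.6), with $M=K\kappa W_\infty+\hat T_\infty(1-\ln K)$. Thus $(W_\infty,I_\infty)\mapsto(\kappa,M)$ is also a diffeomorphism. Applying these maps to Eq. (5.5), we arrive at

$$
\begin{pmatrix}\kappa-\kappa_*\\M-M_*\end{pmatrix}
=\delta_0^{3/2}\Big[\mathbf a\cos\Big(\tfrac{\sqrt3}2\ln\delta_0\Big)+\mathbf b\sin\Big(\tfrac{\sqrt3}2\ln\delta_0\Big)+o(1)\Big].\tag{5.7}
$$

Here $\kappa_*$ and $M_*$ belong to the critical solution, and the constant vectors $\mathbf a$ and $\mathbf b$ are *linearly independent*. The curve $(\kappa,M)$ therefore winds infinitely many times around its endpoint. The first components of $\mathbf a$ and $\mathbf b$ cannot both vanish, which proves Eq. (1.2).

### D. Consequences

(i) The difference $\kappa-\kappa_*$ changes sign infinitely often. Hence infinitely many static BHs have the temperature $\kappa_*/2\pi$. For any $n$, every temperature sufficiently close to this one is shared by at least $n$ BHs. By Eq. (4.10), $1<\kappa_*<3/2$.

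(ii) The hottest static BH has $m$ strictly greater than $K$. Indeed, $\kappa$ tends to $1$ and to $\kappa_*$ at the two ends of the range of $m$, and it exceeds both values in between.

(iii) There is a sequence $m_n\to K$ of alternating local maxima and minima of the temperature, one in each half-period of Eq. (1.2), with

$$
\frac{m_{n+1}-K}{m_n-K}\to e^{-2\pi/\sqrt3},\qquad\frac{\kappa(m_{n+1})-\kappa_*}{\kappa(m_n)-\kappa_*}\to-e^{-\sqrt3\,\pi}.
$$

(iv) The zeros of the nonconstant function $\kappa-\kappa_*$ accumulate at $\epsilon=1$, so $\kappa$ cannot be analytic there. Together with Sec. IV, this shows that the radius of convergence is exactly one.

(v) Infinitely many of the coefficients $\kappa_n$ are negative, and infinitely many are positive. Otherwise some derivative of $\kappa$ would have no zero in $0<\epsilon<1$, and by Rolle's theorem $\kappa-\kappa_*$ would have only finitely many zeros.

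## VI. Discussion

We have shown that the correction found by Levi and Ori [5] is the first term of a series which gives the exact temperature of every static CGHS BH. The series converges precisely up to the critical value $m=K$. The finite limiting temperature anticipated by Hawking [4] does exist, but it is approached through infinitely many oscillations. Hawking's one-digit estimate $b_c\approx0.4$, where $b_c=1/(2\kappa_*)$, lies within our bounds $1/3<b_c<1/2$. We have not obtained closed forms for $\kappa_*$, $C$ or $\varphi$.

The mechanism behind the spiral is familiar from other problems. Near $R=K$ the field equations reduce to $2\delta\delta''+\delta'^2\propto e^{\kappa x}$. For $U=\delta^{3/2}$ this is the radial form of the planar equation $\Delta U=U^{-1/3}$. Oscillation about a singular scaling solution, and the resulting infinite sequence of turning points, are known for equations of this type from the work of Joseph and Lundgren [9] and, for negative powers, of Guo and Wei [10]. Our phase-plane argument in Sec. V A follows that classical approach.

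The oscillations are small, since successive extrema shrink by the factor $e^{-\sqrt3\pi}\approx0.004$. They also occur near the critical dilaton value, where the large-$N$ approximation is expected to fail [3]. Equation (5.7) is a property of the semiclassical equations, and we make no claim about the full quantum theory in this regime.

Finally, for an *evaporating* BH, Dori and Ori [11] found numerical evidence that the outflux has no second-order term in $K/M_B$, where $M_B$ is the Bondi mass. This does not conflict with Eq. (4.14), because a shift of the mass by a multiple of $K$ changes the second-order coefficient. In fact, the static outflux has no second-order term when it is expanded in $K/(m-K/2)$. A comparison of the two cases beyond first order thus requires a common definition of mass, which we have not attempted here.

## Appendix: Low-order semiclassical corrections

Expand $q=\sum q_n\epsilon^n$, and similarly $\zeta$ and $A$, and set $L\equiv\ln(1/s)$. The first of Eqs. (4.11) gives $q_0=s$ and

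$$
q_1=s^2-s+s\int_s^1A_0\frac{d\tilde s}{\tilde s},\qquad
q_n=s\,q_{n-1}+s\int_s^1A_{n-1}\frac{d\tilde s}{\tilde s}\quad(n\ge2).
$$

The other two equations give $\zeta_0=0$, $A_0=(1+s)/4$, and

$$
\zeta_1=\frac{1+s}2,\qquad \zeta_2=\frac{q_1}2-\frac1{1-s}\int_s^1q_1\,d\tilde s,
$$

$$
4A_1=q_1+\frac{(1+s)\zeta_1}2,\qquad 4A_2=q_2+\frac{q_1\zeta_1}2+(1+s)\Big(\frac{\zeta_2}2+\frac{\zeta_1^2}4\Big).
$$

Evaluating these in turn, we find

$$
q_1=\frac s4\,(L-3+3s),\qquad A_1=\frac1{16}\,(1-s+4s^2+sL),
$$

$$
q_2=\frac s{16}\big[(1+3s)L+2-12s+10s^2\big],\qquad \zeta_2=\frac1{16}\Big[1-5s+2s^2+\frac{2sL}{1-s}\Big],
$$

$$
A_2=\frac1{128}\Big[3-21s^2+30s^3+\Big(2s+8s^2+\frac{4s}{1-s}\Big)L\Big].
$$

These agree with the exact endpoint values $A=1/(2-\epsilon)$ at $s=1$ and $A=\kappa/4$ at $s=0$.

We now use $\int_0^1s^kL\,ds=(k+1)^{-2}$ and $\int_0^1s^2L\,ds/(1-s)=\pi^2/6-5/4$, and interchange the order of integration for $q_3$. The result is

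$$
\int_0^1q_1\,ds=-\frac1{16},\qquad\int_0^1q_2\,ds=\frac1{192},
$$

$$
\int_0^1q_3\,ds=\int_0^1s\Big(q_2+\frac{A_2}2\Big)ds=-\frac5{2304}+\frac1{256}\Big(\frac{2\pi^2}3-\frac{73}{36}\Big)=\frac{\pi^2}{384}-\frac{31}{3072}.
$$

Substitution in Eq. (4.12) gives Eq. (4.13).
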